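\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{The Gonality of Abelian Covers of Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
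\subjclass[2020]{Primary 14H51, 14H30; Secondary 14H40, 14J60.}

\begin{abstract}
We prove that every function of small degree on an abelian cover of a curve extends to the corresponding cover of the generalized Jacobian. This determines the growth of gonality in abelian covers of bounded conductor, in every characteristic. We give applications to linear series on unramified covers, to the Bogomolov property in towers, and to Kummer covers of the line.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation and terminology}

The following symbols keep their meaning in all sections.

\begin{itemize}
\item[$k$] an algebraically closed field of characteristic $p\geq 0$.
\item[$X$] a smooth, projective, connected curve of genus $g$ over $k$.
\item[$Y$] a smooth, projective, connected curve with a Galois covering map $\pi:Y\to X$, whose group $G$ is abelian of order $n\geq 2$.
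\item[$\fm$] an effective divisor on $X$ which is at least the conductor of $\pi$. (For a tame cover, the conductor is the reduced branch divisor.)
\item[$U,V$] the complement of $\fm$ in $X$, and its preimage in $Y$.
\item[$J$] the generalized Jacobian of $X$ with modulus $\fm$.
\item[$N$] the dimension of $J$, which is $g$ if $\fm=0$ and $g+\deg\fm-1$ otherwise.
\item[$J'$] the isogenous cover of $J$ which induces $\pi$, equipped with its natural map $\iota:V\to J'$ (see \S\ref{JacobianSection}).
\end{itemize}

The \emph{gonality} $\gon(Y)$ is the least degree of a nonconstant rational function on $Y$. For $F\in k(J')$, we let $\delta(F)$ be the degree of the function $y\mapsto F(b+\iota(y))$ on $Y$, where $b\in J'$ is general. Constant functions have degree $0$. We put
\[
\mu(Y)=\min\{\delta(F)\;:\;F\in k(J')\setminus k\}.
\]

\subsection{Overview}

How does the gonality of an abelian cover grow with its degree, when the base curve and the conductor are fixed? There are two evident sources of functions on $Y$. Those coming from $X$ give $\gon(Y)\leq n\gon(X)$, and those coming from $J'$ give $\gon(Y)\leq\mu(Y)$. We show that these two bounds account for the answer. In \S\ref{ExtensionSection}, we prove that every function on $Y$ of degree less than $n/(2N+2)$ extends to $J'$ (Theorem~\ref{ExtensionTheorem}), and we deduce that
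\begin{equation}\label{MainInequality}
\frac{n}{\mu(Y)}\;\leq\;\frac{n}{\gon(Y)}\;\leq\;\frac{n}{\mu(Y)}+2N+2 .
\end{equation}
For bounded $N$, the gonality is therefore comparable to $\min(\mu(Y),n)$, and it is asymptotic to $\mu(Y)$ whenever $\mu(Y)=o(n)$. No generality is assumed of $X$ or of the branch points.

\medskip

The growth of gonality in families of covers controls points of bounded degree \cite{Frey}, and linear growth is the function field form of the Bogomolov property (see \cite{Ellenberg} for this circle of questions). Two general methods have been available. Castelnuovo's inequality is used in \cite{Tamagawa,Poonen,CT} to show that the gonality of Galois covers tends to infinity under suitable hypotheses, but the bounds it gives are at best of order $\sqrt n$. Over $\CC$, the Li--Yau inequality \cite{LY} gives linear growth for expanding families, as shown by Ellenberg, Hall and Kowalski \cite{EHK}. Abelian covers do not form expanding families, and for cyclic covers this method gives nothing. Sharp results exist for special curves, such as complete intersections \cite{Lazarsfeld} and smooth curves on toric surfaces \cite{Kawaguchi,CC}. To our knowledge, the order of growth was not known even for the unramified cyclic covers of a given curve of genus at least $3$.

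\medskip

The remaining sections compute $\mu(Y)$. In \S\ref{UnramifiedSection} we treat unramified covers, for which we determine the whole gonality sequence in low degree (Theorem~\ref{SequenceTheorem}). When $J$ is simple we obtain $\gon(Y)\gg n^{1-1/g}$, with an optimal exponent (Corollary~\ref{SimpleCor}). We also decide exactly which unramified $\ZZ_\ell^r$-towers of complex curves have linearly growing gonality (Theorem~\ref{TowerTheorem}). In \S\ref{LineSection} we show that the gonality of a tame abelian cover of $\PP^1$ with a bounded number of branch points is asymptotically given by the shortest vector of a lattice (Theorem~\ref{LineTheorem}).

\medskip

The proof extends a function on $Y$ to symmetric functions of more and more variables. Each step rests on the instability of a rank two sheaf attached to a pencil. This technique is due to Reider \cite{Reider} and Lazarsfeld, who used it to bound the gonality of complete intersections \cite{Lazarsfeld}. Frobenius pullbacks were used with it in characteristic $p$ by Shepherd-Barron \cite{SB}. The step itself, in which a function is recovered from compatible rows and columns, resembles the bivariate test of Polishchuk and Spielman \cite{PS}.

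\subsection{Abelian covers and generalized Jacobians}
\label{JacobianSection}

We recall some facts from \cite[Chapters V and VI]{Serre}. Fix an Abel--Jacobi map $U\to J$. There is a separable isogeny $J'\to J$ with kernel $G$ such that
\[
V=U\times_J J',
\]
with $G$ acting by translations. The map $\iota$ is the second projection. Since $n\geq2$, we have $N\geq1$.

The induced map $\Sym^mU\to J$ is birational for $m=N$. For any $m$, its fiber through a divisor $D$ is the complete linear system $|D|$ if $\fm=0$, and is
\[
\{D+\operatorname{div}(h)\;:\;h\in 1+H^0(X,\cO(D-\fm))\}
\]
otherwise. In particular, the general fiber of $\Sym^{N+1}U\to J$ is a dense open subset of a pencil of divisors.

We write
\[
\sigma_m:V^m\to J',\qquad (y_1,\ldots,y_m)\mapsto \iota(y_1)+\cdots+\iota(y_m),
\]
and we put $\sigma=\sigma_{N+1}$. The map $\sigma_N$ is dominant and generically \'etale. We fix once and for all a point $(q_1,\ldots,q_N)\in V^N$ at which it is \'etale, and we let $b_0=\sum\iota(q_i)$. Then $\sigma$ is smooth along the curve $V\times\{(q_1,\ldots,q_N)\}$, and it maps this curve onto $b_0+\iota(V)$.

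\subsection{Bogomolov's inequality}

We will use the following theorem. It is due to Bogomolov in characteristic $0$ (see \cite[Theorem 7.3.1]{HL}), and we quote it in characteristic $p$ from Langer \cite[Theorem 3.2]{Langer}.

\begin{theorem}\label{BogomolovTheorem}
Let $Z$ be a smooth projective variety of dimension $m\geq2$, let $H$ be an ample divisor, and let $\cK$ be a torsion-free sheaf of rank two with
\[
(4c_2(\cK)-c_1(\cK)^2)\cdot H^{m-2}<0 .
\]
If $p=0$, then $\cK$ is not slope semistable with respect to $H$. If $p>0$, then the pullback of $\cK$ by some power of Frobenius is not slope semistable.
\end{theorem}

\section{The Extension Theorem}
\label{ExtensionSection}

\subsection{Invariant functions on powers of $Y$}

For $m\geq1$, let $\Gamma_m$ be the group of automorphisms of $Y^m$ generated by the permutations of the factors and by the elements $(\gamma_1,\ldots,\gamma_m)\in G^m$ with $\sum\gamma_i=0$. It has order $m!\,n^{m-1}$. We call an object on $Y^m$ \emph{invariant} if it is preserved by $\Gamma_m$. For example, $\sigma_m$ is invariant.

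If $m\geq2$ and $q\in V$, then the orbit of the divisor $Y^{m-1}\times\{q\}$ consists of the $mn$ divisors $\{y_i=\gamma q\}$, and its stabilizer is $\Gamma_{m-1}$.

An \emph{axis} of $Y^m$ is a curve obtained by fixing all coordinates but one. An invariant divisor class has the same intersection number with every axis, and we call this number its \emph{degree}. The degree of an invariant function is the degree of its polar divisor, or equivalently its degree as a function of one variable when the other variables are general. Since $\sigma_N$ is dominant, we have
\begin{equation}\label{DegreeFormula}
\delta(F)=\deg(F\circ\sigma)\qquad\text{for all }F\in k(J').
\end{equation}
It follows that $\delta(F)>0$ when $F$ is not constant, and hence that $\gon(Y)\leq\mu(Y)$.

\begin{lemma}\label{ZeroLemma}
An invariant effective divisor $D$ on $Y^m$ of degree less than $n$ contains no axis $Y\times\{(z_1,\ldots,z_{m-1})\}$ with $z_1,\ldots,z_{m-1}\in V$.
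\end{lemma}

\begin{proof}
This is clear for $m=1$, so let $m\geq2$. If $D$ contained $Y^{m-1}\times\{z_{m-1}\}$, it would contain the $n$ divisors $Y^{m-1}\times\{\gamma z_{m-1}\}$, and its degree would be at least $n$. We may therefore restrict $D$ to $Y^{m-1}\times\{z_{m-1}\}$. The restriction is invariant and has the same degree, and we conclude by induction.
\end{proof}

\begin{lemma}\label{UnitLemma}
If $F\in k(J')$ is nonzero and $\delta(F)<n$, then $F$ is regular and nonzero at the generic point of $\iota(V)$.
\end{lemma}

\begin{proof}
Since $\delta$ is unchanged by translation, it suffices to prove this for $b_0+\iota(V)$. Apply Lemma~\ref{ZeroLemma} to the divisors of zeros and poles of $F\circ\sigma$. It shows that $F\circ\sigma$ is a unit at the generic point of $V\times\{(q_1,\ldots,q_N)\}$. As $\sigma$ is flat there, $F$ is a unit at the image point.
\end{proof}

\subsection{Adding a variable}

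The next proposition is the main step.

\begin{proposition}\label{StepProp}
Let $m\geq2$ and $q\in V$. Let $f$ be a nonconstant invariant function on $Y^{m-1}$ of degree $d<n/4$. Then there is an invariant function $F$ on $Y^m$ which restricts to $f$ on $Y^{m-1}\times\{q\}$, and whose degree $e$ satisfies
\[
e<\frac n2\qquad\text{and}\qquad e-\frac{e^2}{n}\leq d .
\]
\end{proposition}

\begin{proof}
Put $Z=Y^m$ and $P=Gq$, and let $H$ be the sum of the $mn$ divisors $\{y_i=\gamma q\}$. This is an invariant ample divisor of degree $n$ with simple normal crossings. For every invariant class $D$ we have
\begin{equation}\label{SlopeFormula}
D\cdot H^{m-1}=m!\,n^{m-1}\deg D .
\end{equation}

\medskip

{\bf Step 1: A pencil on $H$.}
There is a unique invariant rational function $\varphi$ on $H$ which equals $f$ on $Y^{m-1}\times\{q\}$. Consider two components $\{y_i=\gamma q\}$ and $\{y_j=\gamma' q\}$ with $i\neq j$. Interchange the $i$th and $j$th coordinates, and then act by $\gamma-\gamma'$ in place $i$ and by $\gamma'-\gamma$ in place $j$. This element of $\Gamma_m$ exchanges the two components and fixes their intersection pointwise. So the two branches of $\varphi$, viewed as maps to $\PP^1$, agree at the generic point of the intersection. Hence $\varphi$ is a morphism $H\setminus Z_0\to\PP^1$, for some invariant closed set $Z_0\subset H$ of codimension at least $3$ in $Z$.

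\medskip

{\bf Step 2: An unstable sheaf.}
On $Z\setminus Z_0$, the morphism $\varphi$ gives a surjection from $\cO_Z^{2}$ onto the line bundle $\varphi^*\cO(1)$ on $H$. Its kernel is locally free of rank two. Let $\cK\subset\cO_Z^2$ be the reflexive extension of this kernel to $Z$. It is an invariant subsheaf. At a generic point of $H$, with local equation $h$, it consists of the pairs $(a,b)$ with $a\equiv b\varphi\pmod h$.

The classes $c_1(\cK)$ and $c_2(\cK)$ can be computed on $Z\setminus Z_0$. We get $c_1(\cK)=-H$, while $c_2(\cK)$ is the class of a general fiber of $\varphi$. Each of the $mn$ components of $H$ contributes $(m-1)!\,n^{m-2}d$ to $c_2(\cK)\cdot H^{m-2}$. Therefore
\[
(4c_2(\cK)-c_1(\cK)^2)\cdot H^{m-2}=m!\,n^{m-1}(4d-n)<0 .
\]
By Theorem~\ref{BogomolovTheorem}, the pullback $\cK_Q\subset\cO_Z^2$ of $\cK$ by the $Q$th power map is unstable for some power $Q$ of $p$. (If $p=0$, we take $Q=1$.) At a generic point of $H$, the sheaf $\cK_Q$ consists of the pairs $(a,b)$ with
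\begin{equation}\label{KernelCongruence}
a\equiv b\,\tilde\varphi^{\,Q}\pmod{h^Q},
\end{equation}
where $\tilde\varphi$ is any lift of $\varphi$ to the local ring of $Z$.

The maximal destabilizing subsheaf $\cL\subset\cK_Q$ is invariant, by uniqueness. It is reflexive of rank one, and hence invertible. Since $c_1(\cK_Q)=-QH$, formula (\ref{SlopeFormula}) gives $\deg\cL^{-1}<Qn/2$. The inclusion $\cL\subset\cO_Z^2$ is given by two sections $a,b$ of $\cL^{-1}$ satisfying (\ref{KernelCongruence}). We have $b\neq0$, as otherwise $a$ would be a nonzero section vanishing on $QH$. The function $F=a/b$ is invariant, because $\cL$ is.

The common divisor of $a$ and $b$ is invariant, so it contains every component of $H$ with the same multiplicity $\rho$. Thus
\[
0\leq\deg F\leq\deg\cL^{-1}-\rho n<(Q-2\rho)n/2 .
\]
Put $\nu=Q-\rho$, so that $1\leq\nu\leq Q$. After removing the common divisor, the congruence (\ref{KernelCongruence}) still holds modulo $h^\nu$. This forces the new denominator to be a unit along $H$. So $F$ is regular at the generic points of $H$, and
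\begin{equation}\label{ApproxExtension}
F\equiv\tilde\varphi^{\,Q}\pmod{h^\nu},\qquad \deg F<\nu n/2,\qquad 1\leq\nu\leq Q .
\end{equation}

\medskip

{\bf Step 3: Extracting roots.}
Suppose that (\ref{ApproxExtension}) holds with $Q>1$. Let $\partial$ be a nonzero $k$-derivation of $k(Y)$, acting on the variable $y_1$. It kills $\tilde\varphi^{\,Q}$, and it preserves the local ring and the maximal ideal of each divisor $Y^{m-1}\times\{z\}$ with $z\in P$. So $\partial F$ vanishes to order at least $\nu$ along these $n$ divisors.

Regard $\partial F$ as a function of $y_m$ over the field $k(Y^{m-1})$. The derivation $\partial$ preserves the local ring of every prime divisor of $Z$ which dominates $Y^{m-1}$. Hence $\partial F$ has poles only where $F$ does, and of order at most one more. It thus has at most $2\deg F<\nu n$ poles, and so $\partial F=0$.

By symmetry $dF=0$, so $F=F_1^p$ for some $F_1\in k(Z)$. The function $F_1$ is invariant, and it satisfies (\ref{ApproxExtension}) with $(Q,\nu)$ replaced by $(Q/p,\lceil\nu/p\rceil)$. Repeating this, we may assume that $Q=\nu=1$. Then $F|_H=\varphi$ and $e=\deg F<n/2$.

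\medskip

{\bf Step 4: The degree.}
Let $\Sigma=\{w\}\times Y^2$, where $w\in Y^{m-2}$ is general. This surface misses $Z_0$, and it meets $H$ in the nodal curve
\[
C=(P\times Y)\cup(Y\times P).
\]
Write $F|_\Sigma=a_0/b_0'$, where $a_0$ and $b_0'$ are sections of a line bundle $M$ with finitely many common zeros. We have $M\cdot C=2ne$ and $C^2=2n^2$, so $M^2\leq2e^2$ by the Hodge index theorem.

On $C$, the ratio $a_0/b_0'$ agrees generically with the morphism $\varphi$, which has degree $d$ on each of the $2n$ components. So the subsheaf of $M|_C$ generated by $a_0$ and $b_0'$ is isomorphic to $\varphi^*\cO(1)$, and it has colength $2ne-2nd$. This colength is at most the length of the scheme $\{a_0=b_0'=0\}\subset\Sigma$, which is $M^2$. Hence $2n(e-d)\leq2e^2$.
\end{proof}

\subsection{Descent to $J'$}

Once there are $N+1$ variables, an invariant function of small degree depends only on their sum.

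\begin{proposition}\label{DescentProp}
Let $\Phi$ be an invariant function on $Y^{N+1}$ of degree $e<n/2$. Then $\Phi=F\circ\sigma$ for some $F\in k(J')$.
\end{proposition}

\begin{proof}
Put $m=N+1$ and $T=\Sym^mX$. We use three kinds of curves in $T$:
\[
C_1:\ x\mapsto D_1+x,\qquad C_2:\ x\mapsto D_2+2x,\qquad\text{and a pencil of divisors }C_0 .
\]
Here $D_1$ and $D_2$ are effective divisors of degrees $m-1$ and $m-2$. We claim that every divisor $E$ on $T$ satisfies
\begin{equation}\label{CurveRelation}
E\cdot C_2=4\,E\cdot C_1-2\,E\cdot C_0 .
\end{equation}
By the K\"unneth formula, $H^2(T,\QQ_\ell)$ for $\ell\neq p$ is spanned by the class $\xi$ of the divisor $\{D:D\geq x_0\}$, for a point $x_0\in X$, and by pullbacks from $\Pic^mX$ (cf.~\cite{Macdonald}). The class $\xi$ has degrees $2,1,1$ on $C_2,C_1,C_0$. A pullback from $\Pic^mX$ has degree $0$ on $C_0$. Its degree on $C_2$ is four times its degree on $C_1$, because doubling acts by $4$ on $H^2$ of an abelian variety. This proves (\ref{CurveRelation}).

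Let $W=Y^m/\Gamma_m$. It is a Galois cover of $T$ with group $G$, and $\Phi$ is a function on $W$. The natural map $V^m\to\Sym^mU\times_JJ'$ is invariant and surjective. Comparing degrees, we see that the part $W^\circ$ of $W$ over $\Sym^mU$ is $\Sym^mU\times_JJ'$. By \S\ref{JacobianSection}, the map $W^\circ\to J'$ is separable and its general fiber is an irreducible curve. It therefore suffices to show that $\Phi$ is constant on the general fiber.

Suppose not. Let $C_0^\circ$ be a general fiber of $\Sym^mU\to J$, and let the pencil $C_0$ be its closure. The preimage of $C_0^\circ$ in $W^\circ$ is a disjoint union of $n$ copies of $C_0^\circ$, and $\Phi$ is nonconstant on each of them. For a general $c\in k$, let $E$ be the pushforward to $T$ of the divisor of zeros of $\Phi-c$ on $W$. This divisor of zeros meets each of the $n$ copies and contains none of them, so
\[
E\cdot C_0\geq n .
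\]
The pullback of $E$ to $Y^m$ is a sum of $n$ translates of the divisor of zeros of $\Phi-c$, and so it has degree $ne$. An axis maps with degree $n$ onto a curve $C_1$. Hence $E\cdot C_1=e$.

Different values of $c$ give divisors on $W$ without common components. As $c$ is general, $E$ therefore does not contain the diagonal divisor of $T$. The curves $C_2$ sweep out this divisor, so $E\cdot C_2\geq0$. Now (\ref{CurveRelation}) gives $0\leq4e-2n$, contrary to hypothesis.
\end{proof}

\subsection{Extension of functions of small degree}

We can now prove the main theorem.

\begin{theorem}[Extension Theorem]\label{ExtensionTheorem}
Let $f\in k(Y)$ be a nonconstant function of degree $d<n/(2N+2)$. Then there is a unique $F\in k(J')$ with $\delta(F)<n/2$ and $F\circ\iota=f$. It satisfies
\[
\frac{n}{\delta(F)}>\frac nd-2N .
\]
\end{theorem}

\begin{proof}
Put $f_1=f$ and $e_1=d$. Suppose that we have an invariant function $f_j$ on $Y^j$ of degree $e_j<n/4$, where $j\leq N$. Proposition~\ref{StepProp}, applied at the point $q_j$, extends it to an invariant function $f_{j+1}$ on $Y^{j+1}$ of some degree $e_{j+1}$. With $t=e_{j+1}/n<1/2$, we have
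\[
\frac{n}{e_j}\leq\frac{1}{t(1-t)}=\frac1t+\frac1{1-t}<\frac{n}{e_{j+1}}+2 .
\]
Since $n/e_1>2N+2$, it follows that $n/e_j>4$ for all $j\leq N$. So the construction continues as far as $f_{N+1}$, and $n/e_{N+1}>n/d-2N>2$.

By Proposition~\ref{DescentProp} we have $f_{N+1}=F_0\circ\sigma$ with $F_0\in k(J')$, and $\delta(F_0)=e_{N+1}$ by (\ref{DegreeFormula}). By Lemma~\ref{ZeroLemma}, the function $f_{N+1}$ is regular at the generic point of $Y\times\{(q_1,\ldots,q_N)\}$. Its restriction to this curve is $f$, by construction. Thus the translate $F(x)=F_0(b_0+x)$ has the required properties; note that $F\circ\iota$ is defined, by Lemma~\ref{UnitLemma}. The difference of two solutions has $\delta<n$ and vanishes on $\iota(V)$, so it is zero by the same lemma.
\end{proof}

\begin{corollary}\label{MainCor}
The inequalities \emph{(\ref{MainInequality})} hold for every abelian cover $Y\to X$.
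\end{corollary}

\begin{proof}
We have already seen that $\gon(Y)\leq\mu(Y)$. The second inequality is trivial if $n/\gon(Y)\leq2N+2$. Otherwise it follows from Theorem~\ref{ExtensionTheorem}, applied to a function of minimal degree.
\end{proof}

\begin{remark}
The ratio $\deg(f)/n$ is the Weil height of $f$ over $k(X)$. Theorem~\ref{ExtensionTheorem} thus describes all elements of height less than $1/(2N+2)$ in the maximal abelian extension of $k(X)$ with conductor at most $\fm$. For $X=\PP^1$ and tame ramification this field is generated by radicals, and the statement is in the spirit of R\'emond's conjecture \cite{Remond} on small points in radical extensions of number fields.
\end{remark}

\section{Some applications to unramified covers}
\label{UnramifiedSection}

In this section $\fm=0$ and $g\geq2$. Thus $N=g$, the group $J'$ is an abelian variety, and $\iota$ embeds $Y$ in $J'$. We let $\theta$ be the principal polarization of $J$, and $\theta'$ its pullback to $J'$. By Poincar\'e's formula, $Y$ is numerically equivalent to $\theta'^{\,g-1}/(g-1)!$.

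\subsection{The gonality sequence}

For $r\geq1$, let $d_r(Y)$ be the least degree of a line bundle on $Y$ with at least $r+1$ independent sections. Correspondingly, put
\[
\mu_r(Y)=\min\{L\cdot Y\;:\;L\in\Pic J',\ h^0(J',L)\geq r+1\}.
\]
A general translate of $Y$ misses any given subset of $J'$ of codimension two. So $\delta(F)=D\cdot Y$, where $D$ is the polar divisor of $F$. Since effective divisors on $J'$ are nef, it follows that
\begin{equation}\label{MuFormula}
\mu(Y)=\mu_1(Y).
\end{equation}

\begin{theorem}\label{SequenceTheorem}
For every $r\geq1$, we have
\[
\left|\frac{n}{d_r(Y)}-\frac{n}{\mu_r(Y)}\right|\leq2g+3 .
\]
\end{theorem}

\begin{proof}
Let $D$ be an effective divisor on $J'$ with $D\cdot Y<n$. Applying Lemma~\ref{ZeroLemma} to the pullback by $\sigma$ of a translate of $D$, we see that $D$ does not contain $Y$. Hence $d_r\leq\mu_r$ whenever $\mu_r<n$, and in all cases $n/\mu_r\leq\max(1,n/d_r)$.

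For the opposite inequality we may assume that $n/d_r>2g+3$. Choose a space $E\subset k(Y)$ of dimension $r+1$ whose elements have degree at most $d_r$. Define $e$ by $n/e=n/d_r-2g$, so that $e<n/3$. By Theorem~\ref{ExtensionTheorem}, each $f\in E$ has an extension $\tilde f$ with $\delta(\tilde f)\leq e$. The function $\widetilde{f_1+f_2}-\tilde f_1-\tilde f_2$ has $\delta\leq3e<n$ and vanishes on $Y$, so it is zero by Lemma~\ref{UnitLemma}. The extensions therefore form a vector space of dimension $r+1$. If $D$ is the polar divisor of a general element, then this space lies in $H^0(J',\cO(D))$. Thus $\mu_r\leq D\cdot Y\leq e$.
\end{proof}

\subsection{Simple Jacobians}

\begin{corollary}\label{SimpleCor}
If $J$ is simple, then every unramified abelian cover of degree $n$ satisfies
\[
\frac{n}{\gon(Y)}\leq\frac{(n/2)^{1/g}}{g}+2g+2 .
\]
In particular, $\gon(Y)\geq(2^{1/g}g-o(1))\,n^{1-1/g}$ as $n\to\infty$.
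\end{corollary}

\begin{proof}
As $J'$ is simple, a line bundle $L$ with $h^0(L)\geq2$ is ample, and $L^g=g!\,h^0(L)\geq2\cdot g!$. Also $\theta'^{\,g}=n\cdot g!$. The Khovanskii--Teissier inequality gives
\[
L\cdot Y=\frac{L\cdot\theta'^{\,g-1}}{(g-1)!}
\geq\frac{(L^g)^{1/g}(\theta'^{\,g})^{1-1/g}}{(g-1)!}
\geq2^{1/g}g\,n^{1-1/g}.
\]
Now apply (\ref{MuFormula}) and (\ref{MainInequality}).
\end{proof}

The exponent is attained in Examples~\ref{GeneralTowerExample} and \ref{RMExample} below.

\subsection{Jacobians of Picard number one}

For the rest of this section we take $k=\CC$. Put $\Lambda=H_1(X,\ZZ)$, and let $\Lambda'=H_1(J',\ZZ)$ be the sublattice of index $n$ which corresponds to $Y$. We view $\NS(J)_\QQ$ as a space of alternating forms on $\Lambda_\QQ$, with $\theta$ corresponding to the intersection form. Then $\NS(J')$ consists of the elements of $\NS(J)_\QQ$ which are integral on $\Lambda'$.

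\begin{corollary}\label{RankOneCor}
Suppose that $\NS(J)=\ZZ\theta$, as is the case for a very general curve. Let $\varepsilon$ be the greatest common divisor of the values of $\theta$ on $\Lambda'\times\Lambda'$. Then
\[
\mu(Y)=\begin{cases} gn/\varepsilon&\text{if }n>\varepsilon^g,\\ 2gn/\varepsilon&\text{if }n=\varepsilon^g.\end{cases}
\]
In particular, if $G$ can be generated by fewer than $g$ elements, then
\[
\frac{n}{2g+3}\leq\gon(Y)\leq n\gon(X).
\]
\end{corollary}

\begin{proof}
The group $\NS(J')$ is generated by $L_0=\theta'/\varepsilon$. We have $L_0\cdot Y=gn/\varepsilon$ and $h^0(jL_0)=j^gn/\varepsilon^g$ for $j\geq1$, which gives the formula. If a prime $\ell$ divides $\varepsilon$, then the image of $\Lambda'$ in $\Lambda/\ell\Lambda$ is isotropic, so $\dim G/\ell G\geq g$. If $G$ has fewer than $g$ generators, we therefore have $\varepsilon=1$ and $\mu(Y)=gn$, and (\ref{MainInequality}) applies.
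\end{proof}

\subsection{Towers and the Bogomolov property}

Fix a prime $\ell$ and a surjection $\Lambda\otimes\ZZ_\ell\to\ZZ_\ell^r$ with kernel $R$, where $r\geq1$. Reduction modulo $\ell^i$ defines covers $Y_i\to X$ of degree $n_i=\ell^{ri}$, with lattices $\Lambda_i$ and abelian varieties $J_i$. The sequence $\gon(Y_i)/n_i$ is nonincreasing. The tower has the \emph{Bogomolov property} if the limit is positive, that is, if the nonconstant functions in the tower have heights bounded away from zero.

For a quotient $B$ of $J$ by an abelian subvariety, we regard $\NS(B)$ as a subgroup of $\NS(J)$. Let
\[
I_B=\{\omega\in\NS(B)\otimes\QQ_\ell\;:\;\omega(R,R)=0\},
\]
and let $W_B$ be the smallest $\QQ$-subspace of $\NS(B)_\QQ$ with $I_B\subset W_B\otimes\QQ_\ell$.

\begin{theorem}\label{TowerTheorem}
The tower $(Y_i)$ fails to have the Bogomolov property if and only if, for some nonzero quotient $B$ of $J$, the space $W_B$ contains an ample class of $B$.
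\end{theorem}

\begin{proof}
Since $\Lambda_i\otimes\ZZ_\ell=R+\ell^i(\Lambda\otimes\ZZ_\ell)$, the increasing union of the groups $\NS(J_i)$ is
\[
M=\{\omega\in\NS(J)\otimes\ZZ[1/\ell]\;:\;\omega(R,R)\subset\ZZ_\ell\}.
\]
For $\omega\in\NS(J_i)$ we have $\omega\cdot Y_i=n_i(\omega\cdot X)$, and $\omega\cdot X$ is comparable to a norm on the nef cone. A line bundle with two independent sections has a nonzero nef class. Conversely, a nonzero nef class is the pullback of an ample class on a nonzero quotient, so twice that class contains a line bundle with two independent sections. By (\ref{MuFormula}) and (\ref{MainInequality}), the Bogomolov property therefore fails if and only if $M$ contains nonzero nef classes arbitrarily close to $0$ in $\NS(J)_\RR$.

Put $M_B=M\cap\NS(B)_\QQ$. The condition $\omega(R,R)\subset\ZZ_\ell$ defines an open subgroup of $\NS(B)\otimes\QQ_\ell$, which is the sum of $I_B$ and a $\ZZ_\ell$-lattice. We draw two conclusions.

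\begin{enumerate}
\item Every element of $M_B$ close enough to $0$ lies in $W_B$. Indeed, the image of $M_B$ in $\NS(B)_\QQ/W_B$ has bounded denominators, and so it is discrete.

\item The group $M_B\cap W_B$ is dense in $W_B\otimes\RR$. If not, some nonzero real linear form $\alpha$ on $W_B$ takes integer values on this group. The group spans $W_B$, so $\alpha$ is rational. Every element of $I_B$ is an $\ell$-adic limit of elements of $M_B\cap W_B$, so $\alpha(I_B)\subset\ZZ_\ell$. Since $I_B$ is a $\QQ_\ell$-vector space, $\alpha$ vanishes on it. This contradicts the minimality of $W_B$.
\end{enumerate}

If $W_B$ contains an ample class of $B\neq0$, then by (2) there are ample classes of $B$ in $M_B$ arbitrarily close to $0$. So the Bogomolov property fails.

Conversely, let $\omega_j\in M$ be nonzero nef classes tending to $0$. Each $\omega_j$ is the pullback of an ample class on $J/A_j$, for some abelian subvariety $A_j\neq J$. The identity component $A$ of $\bigcap_{j\geq j_0}A_j$ is independent of $j_0$ once $j_0$ is large. Put $B=J/A$. By (1), we have $\omega_j\in W_B$ for all large $j$. A suitable finite sum of these classes is ample on $B$.
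\end{proof}

\begin{example}\label{GeneralTowerExample}
Suppose that $\NS(J)=\ZZ\theta$. Then the tower has the Bogomolov property if and only if $R$ is not isotropic for $\theta$. If $R$ is isotropic, then $r\geq g$. In the notation of Corollary~\ref{RankOneCor}, we then have $\varepsilon=\ell^i$ when $R\neq0$, and $\varepsilon=\ell^{2i}$ when $R=0$. Consequently
\[
\gon(Y_i)\sim\begin{cases} g\,n_i^{1-1/r}&\text{if }g<r<2g,\\ 2g\,n_i^{1-1/g}&\text{if }r=g\text{ or }r=2g.\end{cases}
\]
\end{example}

\begin{example}\label{RMExample}
Even a cyclic tower over a curve with simple Jacobian can have sublinear gonality. Suppose that $J$ is simple, and that the ring of integers of a totally real field $K$ of degree $g$ acts on $J$ by endomorphisms which are self-adjoint for $\theta$. The modular curve $X_0(23)$ is an example. Let $\mathfrak l$ be a prime of $K$ with $K_{\mathfrak l}=\QQ_\ell$, and choose a $\ZZ_\ell$-quotient of the $\mathfrak l$-adic completion of $\Lambda$.

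Then $\Lambda_i$ contains $\mathfrak l^i\Lambda$ with cyclic quotient. For $a\in\mathfrak l^{-i}$, the alternating form $\theta(a\,\cdot\,,\cdot)$ is therefore integral on $\Lambda_i$. By the finiteness of the narrow class group and the unit theorem, $\mathfrak l^{-i}$ contains a totally positive $a$ all of whose conjugates are $O(\ell^{-i/g})$. The corresponding class is ample, and so $\mu(Y_i)\ll n_i^{1-1/g}$. Together with Corollary~\ref{SimpleCor}, this gives $\gon(Y_i)\asymp n_i^{1-1/g}$.
\end{example}

\section{Abelian covers of the projective line}
\label{LineSection}

We return to an arbitrary algebraically closed field $k$. Let $X=\PP^1$, assume that $p$ does not divide $n$, and let $\fm=a_1+\cdots+a_s$ be a sum of distinct points containing the branch points.

\subsection{Monomials of least degree}

Here $J$ is a torus of dimension $N=s-1$, with character lattice
\[
A=\{u\in\ZZ^s\;:\;u_1+\cdots+u_s=0\}.
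\]
The character lattice of $J'$ is a lattice $A_Y\subset A\otimes\QQ$ containing $A$ with index $n$. A character $u\in A_Y$ restricts to a function $z^u$ on $Y$ with divisor $\sum u_i\,\pi^*a_i$, and this function has degree $\frac n2\sum|u_i|$. We put
\[
\lambda(Y)=\min\Bigl\{\tfrac12\sum_{i=1}^s|u_i|\;:\;u\in A_Y,\ u\neq0\Bigr\}.
\]
This number depends only on the monodromy of the cover, and not on the positions of the points $a_i$.

\begin{theorem}\label{LineTheorem}
We have $\mu(Y)=n\lambda(Y)$, and hence
\[
\frac{n\lambda(Y)}{1+2s\lambda(Y)}\leq\gon(Y)\leq n\lambda(Y).
\]
For fixed $s$, the ratio $\gon(Y)/(n\lambda(Y))$ tends to $1$ as $n\to\infty$, uniformly over all such covers.
\end{theorem}

\begin{proof}
Translation multiplies a character by a constant, so $\mu(Y)\leq n\lambda(Y)$.

Conversely, let $F=a/b$ be a nonconstant function on $J'$, where $a$ and $b$ are coprime Laurent polynomials. Let $\Omega\subset A_Y$ be the set of exponents which occur in $a$ or in $b$. It contains two distinct elements $u$ and $u'$. Restrict $a$ and $b$ to a general translate of $\iota(V)$. They have no common zero on $V$, since their common zeros in $J'$ have codimension at least two. Distinct characters are linearly independent, so no cancellation of leading terms occurs at the points of $Y\setminus V$. Therefore
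\begin{align*}
\delta(F)&=-\sum_{y\in Y\setminus V}\min_{v\in\Omega}\ord_y z^v\\
&\geq-\sum_{y\in Y\setminus V}\min(\ord_yz^u,\ord_yz^{u'})=\deg z^{u-u'}\geq n\lambda(Y).
\end{align*}

The displayed bounds now follow from (\ref{MainInequality}), as $2N+2=2s$. Finally, Minkowski's theorem gives $\lambda(Y)\ll_s n^{-1/(s-1)}$.
\end{proof}

\begin{remark}
The Fermat curve of degree $t\geq3$ has $s=3$, $n=t^2$ and $A_Y=\frac1tA$. So $\mu(Y)=t$, whereas $\gon(Y)=t-1$. Here $n/\gon(Y)-n/\mu(Y)=t/(t-1)$, which shows that an additive constant is needed in (\ref{MainInequality}). We do not claim that the value $2N+2$ is optimal.
\end{remark}

\subsection{An example}

Let $t\geq2$ be an integer not divisible by $p$, and let $a\in k\setminus\{0,1\}$. Consider the smooth projective model $Y$ of the curve
\[
y^{t^3}=x\,(x-1)^{t}\,(x-a)^{t^2}.
\]
It is a cyclic cover of $\PP^1$ of degree $n=t^3$, branched over $0,1,a,\infty$.

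\medskip

{\bf Claim:} For every value of $a$, we have $t^3/(t+8)\leq\gon(Y)\leq t^2$.

\medskip

Identify $A\otimes\QQ$ with $\QQ^3$ by omitting the coordinate at $\infty$. Then $A_Y$ is generated by $\ZZ^3$ and $(t^{-3},t^{-2},t^{-1})$, so it has the basis
\[
(t^{-1},0,0),\qquad(t^{-2},t^{-1},0),\qquad(t^{-3},t^{-2},t^{-1}).
\]
The last nonzero coordinate of any nonzero lattice vector is thus a multiple of $1/t$. A vector $u$ with $\sum u_i=0$ satisfies $\frac12\sum|u_i|\geq\max|u_i|$, so $\lambda(Y)\geq1/t$. The first basis vector gives equality, and it corresponds to the function $x^{1/t}$, of degree $t^2$. The claim now follows from Theorem~\ref{LineTheorem} with $s=4$.

\end{document}
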